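\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Po}{\mathbf P}
\newcommand{\Eo}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Fb}{\overline F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Complete condensation and lifetimes of jams for the asymmetric exclusion process with heavy-tailed clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the totally asymmetric exclusion process on a ring of $L$ sites in which each particle attempts to jump at the epochs of its own renewal process. The waiting times have a density of order $t^{-\gamma}$, with $\gamma>2$. We prove the prediction of Concannon and Blythe that for $\gamma<3$, at every density, all particles form a single block with stationary probability tending to one. For $\gamma\ge3$ this probability tends to zero. In the condensed phase we find the exact orders of the exceptional probability, of the current, and of the mean lifetime of the block. The mean duration of a fluid period is of order $L\log L$, rather than $L$ as previously assumed. On $\Z$, we obtain a Mittag-Leffler limit law for a tagged particle on the scale $t^{\gamma-2}$.
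\end{abstract}

\section{Introduction}
The totally asymmetric exclusion process with renewal clocks is a system of $N$ particles on a ring of $L$ sites, with at most one particle per site. Each particle carries a clock whose ticks are separated by i.i.d.\ waiting times. At a tick, the particle jumps one site forward if that site is empty, and otherwise stays where it is. The clock keeps running in both cases. Following Concannon and Blythe \cite{cb}, we let $N/L\to\rho\in(0,1)$ and take a waiting time density of order $t^{-\gamma}$ with $\gamma>2$. The mean is then finite, and the variance is finite if and only if $\gamma>3$.

With exponential waiting times one recovers the usual exclusion process, whose stationary law is uniform and whose current has a positive limit. Concannon and Blythe predicted a very different picture for $2<\gamma<3$, which they called \emph{spatiotemporally complete condensation}. For a fraction of the time tending to one, \emph{all} particles should form a single immobile block. A mean-field calculation led them to a blocking time of order $L^{1/(\gamma-2)}$, and to a mean lifetime of the block of order $L^\chi$, where
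\begin{equation}\label{chi}
\chi=\frac{3-\gamma}{\gamma-2}+\gamma-2 .
\end{equation}
The calculation assumes that the fluid periods between two blocks last a time of order $L$, although the authors observed slightly faster growth numerically. In their simulations the condensed fraction of time reaches one for $\gamma\le2.3$, and is only seen to increase with $L$ for larger $\gamma$. Khoromskaia, Harris and Grosskinsky \cite{khg} gave an approximate theory of the current for general waiting times, and also found numerically that it essentially vanishes when the variance is infinite. To our knowledge, none of these predictions has been proved.

Condensation is well understood for zero-range processes with product invariant measures, where it is caused by decreasing jump rates \cite{jmp,gss} or by frozen disorder \cite{ev,kf,afgl}. Here the particles are statistically identical and no formula for the stationary law is available. Renewal clocks have been treated rigorously for the contact process \cite{fmmv}, which has no conservation law. A different non-Markovian condensing model is analysed in the physics paper \cite{hms}.

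Our aim is to establish complete condensation on the whole range $2<\gamma<3$, and to show that it fails for $\gamma\ge3$. We confirm both predicted exponents. We also show that the mean fluid period is of order $L\log L$, in line with the numerical observation above. The probability of not seeing a single block is of order $L^{-(3-\gamma)^2/(\gamma-2)}\log L$, which decays very slowly when $\gamma$ is close to $3$.

We view the holes as customers and the particles as servers in a cycle. When the block breaks, the customers travel as one batch from server to server. Let $D$ be the time between the passages of the first and the last of them. The next server captures the whole batch with probability of order $D^{2-\gamma}$. The wait for the next tick of a stationary clock has infinite mean, but the \emph{difference} of two such waits has mean zero. Hence $D$ is a martingale up to a queueing correction, and it reaches level $x$ before capture with probability of order $L/x$. This tail produces the logarithm. Two difficulties remain: the queueing correction must be controlled, and on the ring the batch meets clocks that it has met before, which are not stationary.

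Several tools are classical: the coupling of renewal processes \cite{lin}, the backward construction of Loynes \cite{loy}, Palm calculus \cite{bb}, the last-passage description of queues in series \cite{gw}, and the decomposition of heavy-tailed weights into scales used for greedy lattice animals \cite{cggk,mar}.

Section \ref{sec:results} defines the model and states the results. Section \ref{sec:prelim} collects estimates on clocks, passage times and currents. The condensed phase is treated in Section \ref{sec:main}, the case $\gamma\ge3$ in Section \ref{sec:fluid}, and the process on $\Z$ in Section \ref{sec:line}.

\section{Notation and results}\label{sec:results}
Throughout, $N/L\to\rho\in(0,1)$, and $M:=L-N$ is the number of holes. The letters $c,C$ denote positive constants that depend only on $\rho$ and on the waiting time law, and may change from line to line. Estimates involving $L$ are for $L$ large. We write $a\asymp a'$ if $ca\le a'\le Ca$.

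\subsection{The process and its stationary regime}
\begin{assumption}\label{ass}
The waiting time $W$ has a density $p$ which vanishes on $(-\infty,1)$ and satisfies $p(t)\asymp t^{-\gamma}$ on $[1,\infty)$, for some $\gamma>2$.
\end{assumption}
This assumption is in force in the whole paper. The model of \cite{cb} is $p(t)=(\gamma-1)t^{-\gamma}$. We set
\[
b:=\gamma-2,\qquad \mu:=\Exp W,\qquad \Fb(t):=\Prob(W>t)\asymp(1+t)^{-1-b}.
\]
Let $\Delta$ have density $\Fb/\mu$ on $(0,\infty)$, so that $\Prob(\Delta>t)\asymp(1+t)^{-b}$.

A \emph{clock} is a locally finite set $\omega\subset\R$ of ticks. It is \emph{silent} on an interval that contains no tick. We denote by $R(t)$ its first tick strictly after $t$, and its \emph{age} is the time since its last tick. A clock \emph{restarted at $u$} has ticks $u,u+W_1,u+W_1+W_2,\dots$, where the $W_l$ are independent copies of $W$. Its law is $P_u$. A \emph{stationary} clock is the two-sided stationary renewal process. For the latter, $R(t)-t$ and the age at time $t$ both have the law of $\Delta$, and for $g\ge0$ one has the Palm identity
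\begin{equation}\label{palm}
\Exp\sum_{u\in\omega}g\big(u,\omega\cap(-\infty,u],\omega\cap[u,\infty)\big)
=\Exp\sum_{u\in\omega}\int g\big(u,\omega\cap(-\infty,u],\omega'\big)P_u(d\omega').
\end{equation}

Label the particles by $i\in\Z/N\Z$, with $i+1$ directly behind $i$. They have independent clocks $\omega_i$, with next-tick maps $R_i$. Let $\eta_t(i)$ be the number of holes between particle $i$ and the particle ahead of it. We call it the number of \emph{customers} at \emph{server} $i$. At a tick of $\omega_i$, if server $i$ is not empty, one customer \emph{moves} from $i$ to $i+1$. This is a jump of particle $i$. Customers are served in order of arrival. The particles form a single block exactly when all $M$ customers are at one server. We then call the configuration \emph{condensed}, and otherwise \emph{fluid}.

\begin{proposition}\label{prop:stat}
Fix $M,N\ge2$ and let the clocks be stationary. Almost surely, exactly one trajectory $(\eta_t)_{t\in\R}$ with $M$ customers obeys the above rule. It is stationary and ergodic, and $\eta_t$ is a function of the ticks up to time $t$. Started from any configuration with clocks restarted at $0$, the process converges to this regime in total variation.
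\end{proposition}

The following quantities refer to the stationary regime. Let $\varphi_L$ be the probability that $\eta_0$ is condensed. Let $\Gamma(t)$ be the number of moves in $(0,t]$, and $j_L:=\Exp\Gamma(t)/(Lt)$ the current. A \emph{break-up} is a time at which the configuration changes from condensed to fluid. Let $r_L$ be the mean number of break-ups per unit time. By the ergodic theorem, the long-run average lengths of condensed and fluid periods are
\[
\tau_L^{\rm c}=\varphi_L/r_L,\qquad \tau_L^{\rm f}=(1-\varphi_L)/r_L .
\]

\subsection{Results}
Our main result is complete condensation, with the exact order of the error.
\begin{theorem}\label{th:cond}
If $2<\gamma<3$, then $\varphi_L\to1$. More precisely,
\[
1-\varphi_L\asymp L^{-(3-\gamma)^2/(\gamma-2)}\log L .
\]
\end{theorem}
The next statement gives the time scales of the condensed phase.
\begin{theorem}\label{th:times}
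If $2<\gamma<3$, then, with $\chi$ as in \eqref{chi},
\[
j_L\asymp L^{-(3-\gamma)/(\gamma-2)},\qquad \tau_L^{\rm c}\asymp L^\chi,\qquad \tau_L^{\rm f}\asymp L\log L .
\]
\end{theorem}
\begin{remark}
The mean time taken by a particle to go round the ring is $N/j_L\asymp L^{1/(\gamma-2)}$. This is the scale of the blocking time in \cite{cb}. We determine orders of magnitude only, not prefactors.
\end{remark}
The range of $\gamma$ in Theorem \ref{th:cond} is optimal.
\begin{theorem}\label{th:fluid}
(i) If $\gamma>3$, then $\varphi_L\asymp L^{3-\gamma}$ and $j_L\asymp1$.\\
(ii) If $\gamma=3$, then $\varphi_L\to0$ and $j_L\to0$.
\end{theorem}
Finally, consider the process on $\Z$, with particles labelled by $\Z$ and stationary clocks. For each $t$, the clocks that are silent on $(0,t]$ cut the system into finite pieces, so the process is well defined. Let $Z_t$ be the displacement of particle $0$ during $(0,t]$.
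\begin{theorem}\label{th:line}
Let $2<\gamma<3$, and suppose that $t^b\,\Prob(\Delta>t)\to\kappa$. Suppose that the initial gaps are deterministic and that $n^{-1}\sum_{i=0}^{n-1}\eta_0(-i)\to(1-\rho)/\rho$. Then, in distribution,
\[
\frac{Z_t}{t^{b}}\longrightarrow\frac{1-\rho}{\rho\,\kappa\,\mathsf\Gamma(1-b)}\,S^{-b},
\]
where $\mathsf\Gamma$ is Euler's function and $\Exp e^{-\lambda S}=e^{-\lambda^b}$.
\end{theorem}
For the model of \cite{cb}, $\kappa=1/(\gamma-1)$.

\section{Preliminary material}\label{sec:prelim}
\subsection{Clocks and coupling}
\begin{lemma}\label{lem:clock}
Let $\omega$ be restarted at $-A$, where $A\ge0$.\\
(i) $\Prob(R(0)>y)\le C(1+y)^{-b}$. If $b<1$, then $\Exp R(0)\le C(1+A)^{1-b}$.\\
(ii) $\omega$ can be coupled with a stationary clock so that the two eventually coincide.\\
(iii) Let $b<1$. Let $P$ be the law of $\omega\cap(0,\infty)$, and $P_*$ its analogue for a stationary clock. Then
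\[
\|P-P_*\|_{TV}\le C(1+A)^{-b},\qquad P\le\big(1+C(1+A)^{-b}\big)P_* .
\]
(iv) If $b<1$ and $t\ge C$, then $\omega$ is silent on $(t,2t]$ with probability at least $ct^{-b}$.
\end{lemma}
\begin{proof}
(i) Each interval $(-k-1,-k]$ contains at most one tick. Summing over the last tick before $0$ gives $\Prob(R(0)>y)\le\sum_{0\le k\le A}\Fb(y+k)$. Both bounds follow, and so does $\Exp R(0)=o(A)$ for every $b>0$.

(ii) We show that clocks restarted at $0$ and at $z\ge0$ can be made to coincide from a common tick $\tau$ onwards, with
\begin{equation}\label{couple}
\Exp\tau\le2z+C_0 .
\end{equation}
Reveal the clocks in stages. Let $a\le a+z$ now denote their last revealed ticks, and fix $K$ large. If $z>K$, reveal the lagging clock up to its first tick after $a+z$. Then $a$ increases by $z$, and the new value of $z$ has mean at most $z/2$. If $z\le K$, draw one waiting time for each clock, coupled so that the new ticks coincide with probability at least $q>0$. Assumption \ref{ass} allows this, with $q$ depending only on $K$. Then $a$ increases by at most $\mu$ on average, and the new $z$ has mean at most $K+2\mu$. With $C_0=(2K+5\mu)/q$, the quantity $a+2z+C_0\mathbf 1_{\{\text{not yet coupled}\}}$ is a supermartingale. Since $a\to\infty$ if coupling never occurs, \eqref{couple} follows. Taking $z$ distributed as $\Delta$ proves (ii).

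(iii) By \eqref{couple}, $\omega$ has coupled with a stationary clock by time $0$, except with probability at most $\Exp\min\{1,(2\Delta+C_0)/A\}\le C(1+A)^{-b}$. This proves the first bound, and the same bound for the laws of the ages at time $0$. The renewal density $v=\sum_{k\ge1}p^{*k}$, evaluated at $A$, is the expectation of the bounded function $p/\Fb$ of this age. For a stationary clock this expectation is $1/\mu$. Hence
\begin{equation}\label{dens}
|v(s)-1/\mu|\le C(1+s)^{-b}.
\end{equation}
The density of $R(0)$ at $y$ is therefore
\begin{align*}
&p(A+y)+\int_0^Av(s)p(A-s+y)\,ds\\
&\qquad\le\frac{\Fb(y)}\mu+p(A+y)+C\int_0^A(1+s)^{-b}p(A-s+y)\,ds .
\end{align*}
The part $s\ge A/2$ of the last integral is at most $C(1+A)^{-b}\Fb(y)$. For $0\le s\le A/2$ we have $p(A-s+y)\le C(1+A)^{-1}\Fb(y)$. So the rest of the integral and the term $p(A+y)$ obey the same bound. Given $R(0)$, the later ticks have the same law under $P$ and $P_*$, which concludes.

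(iv) The probability is at least $\Fb(2t)\int_{t/2}^tv(A+s)\,ds$. Now use \eqref{dens}.
\end{proof}

\subsection{Passage times}
Consider servers $1,\dots,n$ in series. We say that they \emph{clear} the interval $(s,t]$ if, however at most $M$ customers are placed at them at time $s$, all these customers have left server $n$ by time $t$. Later arrivals at server $1$ play no role, since they queue behind. The event depends only on the ticks of the $n$ clocks in $(s,t]$, and it forces each of them to tick there.

\begin{lemma}\label{lem:clear}
Let $b\ne1$ and $\varepsilon>0$. There is $K$ with the following property, for all $M,n\ge1$. If the $n$ clocks are independent, each being stationary or restarted at a time $\le0$, and if $t\ge K(M+n^{\max(1,1/b)})$, then the servers clear $(0,t]$ with probability at least $1-\varepsilon$.
\end{lemma}
\begin{proof}
A customer leaves server $i$ at time $R_i(s)$, where $s$ is the largest of $0$, its arrival time at $i$, and the previous departure time from $i$. Tracing this recursion backwards, every exit time has the form $R_{i_h}\circ\dots\circ R_{i_1}(0)$, with $i_1\le\dots\le i_h$ and $h\le n+M$. Suppose that one of them exceeds $t$. The successive iterates cut $(0,t)$ into at most $n+M$ open pieces. Clock $i_l$ is silent on the $l$-th piece and, except for the last piece, ticks at its right end.

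For $y$ a power of $2$, call \emph{cells} the intervals $(qy,(q+1)y]\subset(0,t]$, $q$ integer. Let $G_y$ be the largest $k$ for which there are servers $i_1\le\dots\le i_k$ and cells $I_1<\dots<I_k$ such that clock $i_l$ is silent on $I_l$, and ticks between $I_l$ and $I_{l+1}$ whenever $i_l=i_{l+1}$. A piece longer than $2y$ contains a cell. Thus, if the interval is not cleared, then for every power of two $y_0\ge1$,
\begin{equation}\label{cover}
t\le2y_0(n+M)+\sum_{y_0\le y\le t}4y\,G_y .
\end{equation}
A given choice of $k$ servers and cells has the required property with probability at most $(Cy^{-b})^k$. Indeed, distinct clocks are independent, and for a repeated clock we restart at the first tick after the previous cell and use Lemma \ref{lem:clock}(i). With $a=Cty^{-1-b}$, this gives
\[
\Prob(G_y\ge k)\le\binom{n+k-1}k\frac{a^k}{k!}\le\min\Big\{\frac{(na)^k}{k!},\Big(\frac{e^2a(n+k)}{k^2}\Big)^k\Big\}.
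\]
Using the first bound if $na\le1$ and the second otherwise, we get $\Exp G_y\le C(a+\sqrt{na})$. So the sum in \eqref{cover} has mean at most
\[
Cty_0^{-b}+C\sqrt{nt}\sum_{1\le y\le t}y^{(1-b)/2}\le Ct\big(y_0^{-b}+K^{-\min(b,1)/2}\big).
\]
Choose $y_0$, and then $K\ge4y_0$, so that this is at most $\varepsilon t/2$. The first term in \eqref{cover} is at most $t/2$, and Markov's inequality concludes.
\end{proof}

\subsection{Synchronization and currents}
On the ring, for an interval $I=(s,t]$, let $S_i(I)$ be the event that clock $i$ is silent on $I$ and servers $i+1,\dots,i+N-1$ clear $I$. The two conditions are independent, and the events $S_i(I)$, $i\in\Z/N\Z$, are disjoint. On $S_i(I)$ all customers are at server $i$ at time $t$, wherever they were at time $s$. We then call $I$ \emph{synchronizing}.

\begin{proof}[Proof of Proposition \ref{prop:stat}]
A long enough interval is synchronizing with positive probability. By Lemma \ref{lem:clock}(ii) a stationary clock is mixing, and hence so is the family of the $N$ clocks. Thus synchronizing intervals occur arbitrarily far in the past and in the future. Those in the past determine $\eta_t$ uniquely, as a shift-covariant function of the earlier ticks. For the last assertion, couple each restarted clock with a stationary one. The two processes agree after the first synchronizing interval that follows all coupling times.
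\end{proof}

From here to the end of Section \ref{sec:main} we assume $b<1$ and set
\[
T:=N^{1/b}.
\]
Note that $M\le T$ for large $L$, and that $Nz^{1-b}=T^bz^{1-b}\le\varepsilon z+C_\varepsilon T$ for all $z\ge0$.

\begin{lemma}\label{lem:recover}
Let the clocks be independent and restarted at times in $[-A,0]$. Let $\Theta$ be the infimum of the $t$ such that $(0,t]$ contains a synchronizing interval. Then $\Exp\Theta\le C(T+NA^{1-b})$.
\end{lemma}
\begin{proof}
Let $t=KT$ with $K$ large and fixed. By Lemmas \ref{lem:clock}(iv) and \ref{lem:clear}, the interval $(t,2t]$ is synchronizing with probability at least $cNt^{-b}\ge q>0$, uniformly in $A$. Call this a trial. Put $A_1=\max_iR_i(2t)-2t$. Bounding the maximum by a sum and using Lemma \ref{lem:clock}(i),
\[
\Exp A_1\le C(T+NA^{1-b})\le A/2+C'T .
\]
Given the clocks up to the ticks $R_i(2t)$, they are restarted at times in $[2t,2t+A_1]$. So we may begin a new trial at time $2t+A_1$, with $A_1$ in place of $A$, and so on. Let $J$ be the index of the first successful trial and $a_k=\Exp[A_k;J\ge k]$. Then $a_{k+1}\le a_k/2+C'T(1-q)^k$. Hence $\Exp\Theta\le2t\,\Exp J+\sum_ka_k\le2a_1+CT$.
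\end{proof}

\begin{lemma}\label{lem:current}
In the stationary regime, $\Exp\Gamma(T)^2\le C(MN)^2$, and there is a constant $K$ such that $\Prob(\Gamma(KT)\ge MN)\ge1/2$. In particular $j_L\asymp L/T$.
\end{lemma}
\begin{proof}
We always have $\Gamma(T)\le N(T+1)\le TMN$. Let $k\le T$ be a positive integer. If $\Gamma(T)\ge kMN$, some customer makes $N$ moves in one of the $k$ consecutive subintervals of length $T/k$. All clocks then tick in that subinterval. This has probability at most $k(1-c(T/k)^{-b})^N\le ke^{-ck^b}$, which gives the first claim.

By Lemma \ref{lem:clear}, for large $K$ the servers $1,\dots,N$ clear both halves of $(0,KT]$ with probability at least $1/2$. Each customer then leaves server $N$ twice, and so makes at least $N$ moves.
\end{proof}

\section{Proof of Theorems \ref{th:cond} and \ref{th:times}}\label{sec:main}
We work in the stationary regime and set
\[
m:=\lceil M^b\rceil,\qquad\beta:=L^{1-b}\asymp N/m,\qquad\delta:=(1-b)^2/4 .
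\]
We shall use the relations
\begin{equation}\label{exponents}
\beta/T\asymp L^{-\chi},\qquad \beta L/T\asymp L^{-(1-b)^2/b}=o(L^{-\delta}),\qquad \delta(1+3b)<1-b .
\end{equation}
Let $s_1<s_2<\dots$ be the break-ups after time $0$. Let $\zeta_k$ be the length of the fluid period that starts at $s_k$, and $V_k$ the number of moves in $[s_k,s_k+\zeta_k]$. For given $k$, let $u_i$ be the last jump time of particle $i$ in $(-\infty,s_k]$. Let $\G_k$ be the $\sigma$-field generated by the stopped clocks $\omega_i\cap(-\infty,u_i]$, $i\in\Z/N\Z$.

\begin{lemma}\label{lem:restart}
The $\sigma$-fields $\G_k$ increase, and $(\eta_t)_{t\le s_k}$ is $\G_k$-measurable. Given $\G_k$, the clocks $\omega_i\cap[u_i,\infty)$ are independent and restarted at the times $u_i$.
\end{lemma}

When considering the $k$-th break-up, we rotate the labels so that the customers are at server $0$ just before $s_k$. The last customer to leave server $i\ne0$ has since reached server $0$. Hence $u_1<u_2<\dots<u_{N-1}<u_0=s_k$. Define
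\[
A_k^+:=s_k-u_1,\qquad A_k^-:=\max\{1,\,s_k-u_{\lfloor N/2\rfloor}\}.
\]
Call $k$ \emph{good} if $A_k^-\ge TL^{-\delta}$, and \emph{bad} otherwise. Both theorems rest on the following description of one fluid period.

\begin{proposition}\label{prop:period}
For every $k\ge1$,
\begin{equation}\label{up}
\Exp[\zeta_k\mid\G_k]\le CL\log L+CL\,(1+T/A_k^-)(1+A_k^+/T)^{1-b}.
\end{equation}
Moreover, on the event that $k$ is good,
\begin{align}
\Exp[\zeta_k\mid\G_k]&\ge cL\log L,\label{low}\\
\Prob(V_k\ge Mm\mid\G_k)&\ge c,\label{many}\\
\Exp[\min(V_k,MN)\mid\G_k]&\le CMm .\label{few}
\end{align}
\end{proposition}

Lemma \ref{lem:restart} and Proposition \ref{prop:period} are proved in the subsections below. We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{th:cond} and \ref{th:times}]
The estimate of $j_L$ is in Lemma \ref{lem:current}. By \eqref{exponents}, the other assertions follow from
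\begin{equation}\label{goal}
r_L\asymp\beta/T,\qquad1-\varphi_L\asymp(\beta/T)\,L\log L .
\end{equation}
Let $B$ be the number of break-ups in $(0,T]$, so that $\Exp B=r_LT$ and $B\le N(T+1)$. Campbell's formula gives
\begin{equation}\label{campbell}
\Exp\sum_{k\le B}\zeta_k=T(1-\varphi_L),\qquad
\Exp\sum_{k\le B}a_k=T\,\Exp\,\#\{k\ge1:s_k\le a_k\},
\end{equation}
for any marks $a_k\ge0$ attached to the break-ups in a shift-covariant way.

\medskip\noindent\emph{Step one: bad break-ups are rare.}
Let $Y=\max_{k\le B}T/A_k^-$, with $Y=0$ if $B=0$. Then $Y\le T$. Suppose $Y\ge y\ge1$. Then at least $N/2$ consecutive clocks all tick in one of the intervals $((q-1)T/y,(q+1)T/y]$, where $0\le q\le y$ is an integer. These clocks include one of at most five fixed arcs of $\lfloor N/4\rfloor$ clocks. Each clock is silent on such an interval with probability at least $cy^b/N$. Therefore
\begin{equation}\label{Y}
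\Prob(Y\ge y)\le Cye^{-cy^b}.
\end{equation}
So every moment of $Y$ is bounded. Moreover the event $\mathcal B=\{Y>L^\delta\}$, that some $k\le B$ is bad, has probability smaller than any power of $1/L$.

\medskip\noindent\emph{Step two: counting break-ups.}
Let $I_k$ be the indicator that $k$ is bad or $V_k\ge Mm$. It is $\G_{k+1}$-measurable, and $\Exp[I_k\mid\G_k]\ge c$ by \eqref{many}. Comparison with a binomial variable shows that $I_1+\dots+I_n\ge c'n$, except with probability $e^{-c'n}$. On $\{B>n\}\setminus\mathcal B$ we have $\Gamma(T)\ge Mm(I_1+\dots+I_n)$. Thus
\[
\Prob(\{B>n\}\setminus\mathcal B)\le e^{-c'n}+\Prob(\Gamma(T)\ge c'nMm).
\]
Lemma \ref{lem:current} and Step one now give
\begin{equation}\label{B}
\Exp B^2\le C\beta^2 .
\end{equation}
In particular $r_L\le C\beta/T$.

\medskip\noindent\emph{Step three: upper bound for $1-\varphi_L$.}
Let $\mathcal K=\{k\ge1:s_k\le A_k^+\}$. If $k\in\mathcal K$, some particle has not jumped during $(0,s_k]$, so $\Gamma(s_k)<MN$. Hence $\#\mathcal K\le MN$, and at most $N/m+1$ indices $k\in\mathcal K$ have $V_k\ge Mm$. Since $\{k\in\mathcal K\}\in\G_k$, \eqref{many} shows that the mean number of good $k\in\mathcal K$ is at most $C\beta$. By \eqref{campbell} and \eqref{B},
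\[
\Exp\sum_{k\le B,\ \rm good}(1+A_k^+/T)\le C\beta,\qquad
\Exp\sum_{k\le B,\ \rm bad}(1+A_k^+/T)\le CMN .
\]
Apply H\"older's inequality, with exponents $1/b$ and $1/(1-b)$, separately to good and bad indices. By \eqref{Y} and \eqref{B},
\begin{align*}
&\Exp\sum_{k\le B}(1+T/A_k^-)(1+A_k^+/T)^{1-b}\\
&\quad\le\big(\Exp[B(1+Y)^{1/b}]\big)^b(C\beta)^{1-b}+\big(\Exp[B(1+Y)^{1/b};\mathcal B]\big)^b(CMN)^{1-b}\le C\beta .
\end{align*}
As $\{k\le B\}\in\G_k$, we may sum \eqref{up} over $k\le B$. This yields $T(1-\varphi_L)\le C\beta L\log L$. In particular $\varphi_L\to1$.

\medskip\noindent\emph{Step four: lower bounds.}
Take $K$ from Lemma \ref{lem:current}. With probability at least $1/4$, the configuration $\eta_0$ is condensed, no break-up in $(0,KT]$ is bad, and $\Gamma(KT)\ge MN$. On this event,
\[
\sum_{k\ {\rm good},\ s_k\le KT}\min(V_k,MN)\ge MN .
\]
Taking expectations and using \eqref{few} gives $MN/4\le CMm\,r_LKT$, that is, $r_L\ge c\beta/T$. By Step one, the mean number of good $k\le B$ is then at least $c\beta$. Finally, \eqref{low} and \eqref{campbell} give $T(1-\varphi_L)\ge c\beta L\log L$. This proves \eqref{goal}.
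\end{proof}

\subsection{Plan of proof of Proposition \ref{prop:period}}
We compare a fluid period with an \emph{open system}, whose law is denoted by $\Po$. It has servers $0,1,2,\dots$ in series, with independent clocks. Clock $0$ is restarted at $0$ and the others are stationary. There are $M\ge2$ customers, which leave server $0$ at its first $M$ ticks $0=d_0(1)<\dots<d_0(M)$. Customer $l$ leaves server $n\ge1$ at time
\begin{equation}\label{rec}
d_n(l)=R_n\big(\max\{d_{n-1}(l),d_n(l-1)\}\big),\qquad d_n(0):=0 .
\end{equation}
Let $\F_n$ be generated by clocks $0,\dots,n$, and put
\[
D_n:=d_n(M)-d_n(1)\ge M-1,\qquad\Delta_n:=d_n(1)-d_{n-1}(1).
\]
Then $\Delta_n$ is independent of $\F_{n-1}$ and distributed as $\Delta$. The customers are first reunited at server $\nu$ and at time $\zeta$, where
\[
\nu:=\inf\{n\ge1:\Delta_n>D_{n-1}\},\qquad\zeta:=d_{\nu-1}(M).
\]
In terms of particles, $\nu$ is the number of those that leave the front of the block and join its back.

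On the ring, only a limited number of clocks can be treated as stationary. We therefore stop the exploration early. Let $X_n:=D_n\mathbf 1_{\{\nu>n\}}$, $X_\infty:=0$, and
\[
\sigma_x:=\inf\{n\ge0:X_n>x\},\qquad\theta_x:=\min\{\sigma_x,\lceil x^b\rceil\},\qquad\zeta^x:=d_{\theta_x\wedge(\nu-1)}(M).
\]
Both $\zeta^x$ and the event $\{\theta_x<\nu\}$ depend only on clocks $0,\dots,\lceil x^b\rceil$. Outside this event, $\zeta^x=\zeta$.

\begin{proposition}\label{prop:open}
For all $M\ge2$, $x\ge1$, $y\ge M$ and $n\ge0$:\\
(i) $\Eo D_n\le CM(1+n/m)$;\\
(ii) $\Eo\nu\le Cm$, $\Po(\nu>m)\ge c$ and $\Po(\nu>x^b)\le CM/x$;\\
(iii) $\Po(\theta_x<\nu)\le CM/x$ and $\Eo\zeta^x\le CM(1+\log x)$;\\
(iv) $\Po(\zeta>y)\ge cM/y$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:open}}
\emph{Step one: the martingale.}
Let $Q_n$ be the number of customers that customer $M$ finds at server $n$ on arrival. With $a=d_{n-1}(1)$ and $a'=d_{n-1}(M)$, write
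\begin{equation}\label{split}
D_n=[R_n(a')-R_n(a)]+[d_n(M)-R_n(a')].
\end{equation}
The first bracket is the sum of the waiting times that begin at ticks in $(a,a']$. By \eqref{palm}, its mean given $\F_{n-1}$ is $a'-a=D_{n-1}$. It vanishes on $\{\nu=n\}$. The second bracket is the sum of the $Q_n$ waiting times that follow $R_n(a')$. Both $Q_n$ and $\{\nu>n\}$ are determined by $\F_{n-1}$ and by clock $n$ up to time $a'$. Hence
\begin{align}
\Eo[D_n\mid\F_{n-1}]&=D_{n-1}+\mu\,\Eo[Q_n\mid\F_{n-1}],\label{martD}\\
\Eo[X_n\mid\F_{n-1}]&=X_{n-1}+\mu\,\Eo[Q_n\mathbf 1_{\{\nu>n\}}\mid\F_{n-1}].\label{martX}
\end{align}
The correction is controlled by the following lemma, proved in Subsection \ref{sub:lemmas}.
\begin{lemma}\label{lem:Q}
For all $n\ge0$, $\Eo[Q_{n+1}+\dots+Q_{n+m}\mid\F_n]\le CM$.
\end{lemma}
Together with \eqref{martD}, it gives (i). Now group the terms of \eqref{martX} in blocks of $m$. Only the blocks that start before $\nu$ contribute. So for every stopping time $\sigma$,
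\begin{equation}\label{stop}
\mu(M-1)\le\Eo X_{\sigma\wedge n}\le CMJ_n,\qquad\text{where }J_n:=1+\Eo(\nu\wedge n)/m .
\end{equation}

\medskip\noindent\emph{Step two: the number of servers visited.}
For $x\ge1$, on the event $\{0<X_l\le x\}$,
\begin{equation}\label{kill}
\Po(\nu=l+1\mid\F_l)\ge\Prob(\Delta>x)\ge cx^{-b}.
\end{equation}
Summing over $l$, the mean number of $l$ with $0<X_l\le x$ is at most $Cx^b$. In the same way, and by \eqref{stop},
\begin{equation}\label{occ}
\Eo\,\#\{l<n:x/2<X_l\le x\}\le Cx^b\,\Po(\sigma_{x/2}<n)\le CMJ_nx^{b-1}.
\end{equation}
Now $\nu\wedge n=\#\{l<n:X_l>0\}$. Use the first bound with $x=KM$, $K\ge1$, and \eqref{occ} with $x=2KM,4KM,\dots$ Since $b<1$, we obtain
\[
J_n\le1+CK^b+CK^{b-1}J_n .
\]
For large $K$ this gives $J_n\le C$, and so $\Eo\nu\le Cm$. Let $H(x)=\#\{l\ge0:x/2<X_l\le x\}$, which is zero for $x<1$. Letting $n\to\infty$ in \eqref{stop} and \eqref{occ},
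\begin{equation}\label{basic}
\Eo X_\sigma\le CM,\qquad\Po(\sigma_x<\infty)\le CM/x,\qquad\Eo H(x)\le CMx^{b-1}.
\end{equation}
Also $\Po(\nu>m)\ge\Prob(\Delta\le M-1)^m\ge c$.

\medskip\noindent\emph{Step three: upper bounds.}
By \eqref{kill}, each visit of $X$ to $(z/2,z]$ is the last one with conditional probability at least $cz^{-b}$. With \eqref{basic}, this gives
\[
\Po(H(z)>h)\le C(M/z)\exp(-chz^{-b}).
\]
Let $h_k=(1-2^{-b/2})2^{-kb/2}x^b$, so that $\sum_{k\ge0}h_k=x^b$. If $\sigma_x=\infty$, then $\nu=\sum_{k\ge0}H(2^{-k}x)$. Hence
\begin{align*}
\Po(\nu>x^b)&\le\Po(\sigma_x<\infty)+\sum_{k\ge0}\Po\big(H(2^{-k}x)>h_k\big)\\
&\le\frac{CM}x\Big(1+\sum_{k\ge0}2^ke^{-c2^{kb/2}}\Big)\le\frac{CM}x .
\end{align*}
This completes (ii). It also gives the first part of (iii), because $\theta_x<\nu$ implies $\sigma_x<\infty$ or $\nu>x^b$.

Since $\Delta_n\le X_{n-1}$ for $n<\nu$ and $\Delta_\nu>X_{\nu-1}$, we have
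\[
\zeta^x=\sum_{n=1}^{\theta_x\wedge\nu}\min(\Delta_n,X_{n-1})+X_{\theta_x}.
\]
In this sum, $1\le X_{n-1}\le x$. As $\Exp\min(\Delta,z)\le Cz^{1-b}$, \eqref{basic} gives
\[
\Eo\zeta^x\le CM+C\sum_{0\le k\le\log_2x}(2^{-k}x)^{1-b}\,\Eo H(2^{-k}x)\le CM(1+\log x).
\]

\medskip\noindent\emph{Step four: the lower bound.}
Let $\sigma=\sigma_y$. Since $X_{\sigma\wedge n}\le y+X_\sigma$, dominated convergence in \eqref{stop} gives $\Eo X_\sigma\ge\mu(M-1)$. We show that large overshoots carry little of this mean.

Let $U_h$ be a sum of $h$ independent copies of $W$. For $z\ge2\mu h$, truncation at $z$ and Chebyshev's inequality give
\[
\Prob(U_h>z)\le h\Fb(z)+4hz^{-2}\,\Exp[W^2;W\le z]\le Chz^{-1-b}.
\]
Hence $\Exp[U_h;U_h>z]\le Chz^{-b}$. By \eqref{split}, $D_n$ is at most the sum of the first $\lceil D_{n-1}\rceil+M-1\le3D_{n-1}$ waiting times of clock $n$ after $d_n(1)$. Also $D_0$ has the law of $U_{M-1}$. For $K\ge6\mu$ we deduce, using \eqref{basic},
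\begin{align*}
\Eo[X_\sigma;X_\sigma>Ky]&\le C(Ky)^{-b}\Big(M+\Eo\sum_{l\ge0}X_l\mathbf 1_{\{X_l\le y\}}\Big)\\
&\le C(Ky)^{-b}\Big(M+\sum_{k\ge0}M(2^{-k}y)^b\Big)\le CK^{-b}M .
\end{align*}
For $K$ large it follows that $Ky\,\Po(\sigma<\infty)\ge\mu(M-1)/2$. On $\{\sigma<\infty\}$ we have $\zeta\ge d_\sigma(M)>y$. This proves (iv).\qed

\subsection{Proposition \ref{prop:open} implies Proposition \ref{prop:period}}
Condition on $\G_k$ and move the time origin to $s_k$. For $n\le N-1$, define $d_n(l)$ from the clocks of the ring by \eqref{rec}. Define $\nu$ as before, with $\nu=\infty$ if no $n\le N-1$ qualifies. If $\nu\le N-1$, no customer leaves server $\nu$ before time $\zeta$. The ring then evolves as the open system up to that time, and
\begin{equation}\label{same}
\zeta_k=\zeta,\qquad V_k=M\nu\qquad\text{on }\{\nu\le N-1\}.
\end{equation}
Let $n\le\lfloor N/2\rfloor$. Denote by $P^{(n)}$ the conditional law of the ticks of clocks $0,\dots,n$ after the origin, and by $\Po^{(n)}$ their law in the open system. Lemmas \ref{lem:restart} and \ref{lem:clock}(iii) give
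\begin{equation}\label{compare}
P^{(n)}\le\exp\big(Cn(A_k^-)^{-b}\big)\,\Po^{(n)},\qquad\|P^{(n)}-\Po^{(n)}\|_{TV}\le Cn(A_k^-)^{-b}.
\end{equation}

\medskip\noindent\emph{Proof of \eqref{up}.}
Take $x=\min\{A_k^-,(N/4)^{1/b}\}$ and $n=\lceil x^b\rceil$. The exponential factor in \eqref{compare} is bounded. By Proposition \ref{prop:open}(iii),
\[
\Exp[\zeta^x\mid\G_k]\le CL\log L,\qquad\Prob(\theta_x<\nu\mid\G_k)\le CL/x .
\]
If $\nu\le\theta_x$, then $\zeta_k=\zeta^x$ by \eqref{same}. To treat the other case, reveal clock $i$ up to the tick $d_i(M)$, successively for $i=0,1,\dots,\theta_x\wedge\nu$. This determines $\zeta^x$ and whether $\theta_x<\nu$. If so, the clocks are conditionally independent, and are restarted at $d_i(M)$ for $i\le\theta_x$ and at $u_i$ for the other $i$. All these times lie in $[-A_k^+,\zeta^x]$. The fluid period is over by the end of any later synchronizing interval. By Lemma \ref{lem:recover}, the conditional mean of $(\zeta_k-\zeta^x)^+$ is thus at most
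\[
C\big(T+N(A_k^++\zeta^x)^{1-b}\big)\le C\zeta^x+CT(1+A_k^+/T)^{1-b}.
\]
Since $T/x\le C(1+T/A_k^-)$, we obtain \eqref{up}.

\medskip\noindent\emph{Proof of \eqref{low} and \eqref{many}.}
Let $k$ be good and take $n=\lceil L^{(1+2\delta)b}\rceil$. By \eqref{exponents}, $n=o(N)$, and the total variation distance in \eqref{compare} is at most $CL^{b-1+3\delta b}=o(L^{-\delta})$. By Proposition \ref{prop:open}(ii), $\Po(\nu>n)\le CL^{-2\delta}$. So for $M\le y\le L^{1+\delta}$, \eqref{same} and Proposition \ref{prop:open}(iv) give
\[
\Prob(\zeta_k>y\mid\G_k)\ge\Po(\zeta>y,\,\nu\le n)-o(L^{-\delta})\ge cM/y .
\]
Integrating over $y$ proves \eqref{low}. Likewise,
\[
\Prob(V_k\ge Mm\mid\G_k)\ge\Po(m<\nu\le n)-o(1)\ge c .
\]

\medskip\noindent\emph{Proof of \eqref{few}.}
Let $k$ be good and take $n=\lceil(TL^{-\delta})^b\rceil=o(N)$. The exponential factor in \eqref{compare} is again bounded. By \eqref{same} and Proposition \ref{prop:open}(ii),
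\[
\Exp[\min(V_k,MN)\mid\G_k]\le CM\,\Eo\nu+CMN\,\Po(\nu>n)\le CMm\,(1+\beta L^{1+\delta}/T).
\]
The last factor is bounded, by \eqref{exponents}.\qed

\subsection{Proofs of lemmas}\label{sub:lemmas}
\begin{proof}[Proof of Lemma \ref{lem:restart}]
Each server $i$ with $u_i<s_k$ is empty just before $s_k$ and has had no departure since $u_i$. It is therefore empty throughout $(u_i,s_k)$. For every $i$, replace the ticks of $\omega_i$ after $u_i$ by any others, with no two clocks ticking simultaneously. The synchronizing intervals of the remote past are unaffected, and the new ticks before $s_k$ occur at empty servers. So the trajectory up to $s_k$ is unchanged, and hence so is $u=(u_i)$. This proves the measurability statement and shows that the $\G_k$ increase.

It also shows that, for $v\in\prod_i\omega_i$, the indicator of $\{u=v\}$ depends only on the stopped clocks $\omega_i\cap(-\infty,v_i]$. Write $1=\sum_v\mathbf 1_{\{u=v\}}$ and apply \eqref{palm} to each clock in turn. This gives the stated conditional law.
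\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Ticks are at least one unit apart, so customer $M$ spends at least $Q_l$ units of time at server $l$. Hence $Q_{n+1}+\dots+Q_{n+m}\le d_{n+m}(M)-d_n(M)$. Given $\F_n$, apply Lemma \ref{lem:clear} to servers $n+1,\dots,n+m$, with time origin $d_n(M)$. Since $m^{1/b}\le CM$, there is a constant $K$ such that
\[
\Po(Q_{n+1}+\dots+Q_{n+m}>KM\mid\F_n)\le1/2 .
\]
This bound also holds at stopping times. Apply it at the successive indices at which the partial sum has grown by more than $KM$ since the previous such index. Each growth is at most $(K+1)M$, because $Q_l\le M$. So the sum exceeds $h(K+1)M$ with conditional probability at most $2^{-h}$, for every integer $h\ge1$.
\end{proof}

\section{Proof of Theorem \ref{th:fluid}}\label{sec:fluid}
Suppose that during $(s,s+t]$ a customer leaves, in turn, the servers $i+1,\dots,i+n$, where $n\le N$. Then $R_{i+n}\circ\dots\circ R_{i+1}(s)-s\le t$. The left side is a sum of $n$ independent copies $\Delta_1,\dots,\Delta_n$ of $\Delta$. Therefore
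\begin{equation}\label{fast}
\Prob(\text{some customer makes $n$ moves in }(s,s+t])\le N\,\Prob(\Delta_1+\dots+\Delta_n\le t).
\end{equation}
Suppose that $\eta_0$ is condensed at server $i$, and let $a$ be the age of clock $i$. If the server was empty just before time $-a$, then all customers have arrived since, at distinct ticks of clock $i-1$. So $a\ge M-1$. Otherwise a customer left it at time $-a$ and made $N-1$ more moves during $(-a,0]$. By \eqref{fast} and Chernoff's bound, there is $\varepsilon>0$ such that
\begin{equation}\label{young}
\Prob(\eta_0\text{ is condensed at a server whose clock has age }<\varepsilon N)\le Ne^{-cN}.
\end{equation}

\medskip\noindent\emph{Proof of (i).}
By \eqref{young}, $\varphi_L\le N\,\Prob(\Delta\ge\varepsilon N)+Ne^{-cN}\le CL^{1-b}$. Let $t=KL$, with $K$ given by Lemma \ref{lem:clear} for the error probability $1/2$. The events $S_i((-t,0])$ are disjoint, and each has probability at least $ct^{-b}$. So $\varphi_L\ge cL^{1-b}$.

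With probability at least $1/2$, the servers $1,\dots,N$ clear $(0,t]$, and then particle $N$ jumps at least $M$ times. By rotation invariance, $j_L\ge NM/(2Lt)\ge c$. The bound $j_L\le1$ holds because $W\ge1$.

\medskip\noindent\emph{Proof of (ii).}
Now $\Exp\Delta=\infty$. For any fixed $K$, the right side of \eqref{fast} with $n=N$ and $t=KN$ is therefore exponentially small. As $\Gamma(KN)\le N(KN+1)$, we get $\Exp\Gamma(KN)\le MN+o(1)$. Thus $\limsup j_L\le1/K$ for every $K$, and $j_L\to0$.

Fix $K>\varepsilon$ and $\varepsilon'>0$. The probability that some clock has age at least $KN$ at time $0$ is at most $C/K$. Choose a customer uniformly at time $-KN$. Its mean number of moves up to time $0$ is $j_LLKN/M=o(N)$. So it makes fewer than $\varepsilon'N$ moves with probability tending to one.

Outside these exceptional events and the one in \eqref{young}, condensation at time $0$ has the following consequence. Among the $\lceil\varepsilon'N\rceil$ servers starting from the position of the chosen customer at time $-KN$, one has its last tick before $0$ in $(-KN,-\varepsilon N]$. Given the past up to time $-KN$, a given clock does so with probability at most $\sum_{k\ge\lfloor\varepsilon N\rfloor}\Fb(k)\le C/(\varepsilon N)$. Hence
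\[
\limsup_{L\to\infty}\varphi_L\le C/K+C\varepsilon'/\varepsilon .
\]
Let $\varepsilon'\to0$ and $K\to\infty$.\qed

\section{Proof of Theorem \ref{th:line}}\label{sec:line}
The displacement $Z_t$ is the number of customers that leave server $0$ during $(0,t]$. Put
\[
M_n:=\sum_{i=0}^{n-1}\eta_0(-i),\qquad\Sigma_n:=R_0\circ R_{-1}\circ\dots\circ R_{-n+1}(0).
\]
Then $\Sigma_n$ is a sum of $n$ independent copies of $\Delta$. By the stable limit theorem \cite[Section XIII.6]{fel}, $(n\kappa\,\mathsf\Gamma(1-b))^{-1/b}\Sigma_n$ converges in law to $S$.

If $Z_t>M_n$, some customer has crossed all the servers $-n+1,\dots,0$ by time $t$. So $\Sigma_n\le t$.

Conversely, move the $M_n$ customers initially at these servers back to server $-n+1$. Since the recursion \eqref{rec} is monotone, this can only delay their departures. From time $R_{-n+1}(0)$ on, they then form the open system with $M=M_n$. The last of them leaves server $0$ at time $\Sigma_n+D_{n-1}$. Thus $\Sigma_n+D_{n-1}\le t$ implies $Z_t\ge M_n$. By Proposition \ref{prop:open}(i),
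\[
\Exp D_{n-1}=O(n^{2-b})=o(n^{1/b}),
\]
because $b(2-b)<1$. Taking $n=\lfloor yt^b\rfloor$ with $y>0$, we conclude that
\[
\limsup_{t\to\infty}\Prob(Z_t>M_n)\le\Prob\big(S^{-b}\ge y\kappa\,\mathsf\Gamma(1-b)\big)\le\liminf_{t\to\infty}\Prob(Z_t\ge M_n).
\]
Since $M_n\sim yt^b(1-\rho)/\rho$ and $S$ has a continuous law, the theorem follows.\qed

\end{document}
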